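\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\hP{\hat{\mathbf{P}}}
\def\hE{\hat{\mathbf{E}}}
\def\Prob{\mathbb{P}}
\def\EXP{\mathbb{E}}
\def\one{\mathbf{1}}
\def\bu{\mathbf{u}}
\def\bc{\mathbf{c}}
\def\mm{\mathfrak{m}}
\def\bbT{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cJ{\mathcal{J}}
\def\cR{\mathcal{R}}
\def\hR{\hat{\mathcal{R}}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\tw{\tilde w}
\def\trho{\tilde\rho}
\def\Good{\Omega_{N,\delta}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}

\begin{document}
\title[Subdiffusive walks on a strip: a short proof]
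{A short proof of the limit theorems for\\ subdiffusive random walks on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgopyat and Goldsheid showed that the time which a transient subdiffusive random walk in a random environment on a strip spends in a long box is close to a combination of independent exponential variables whose coefficients form a Poisson process. We give a short proof of this result for all exponents $0<s<2$, including the bounds on the remainders. It needs no spectral theory of transfer operators, no local limit theorem and no sharp large deviations. The tail asymptotics come from the convergence of bounded martingales, the masses of traps from a shift invariance, and the exponential variables from one computation of moments.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the two main theorems of Dolgopyat and Goldsheid \cite[Theorems 5 and 6]{DG2} on random walks in a random environment on a strip. The first says that the deep traps of the environment form, in the limit, a Poisson process. The second expresses the occupation time of a long box through the masses of these traps. We keep the hypotheses of \cite{DG2} and its definition of a trap, and we use none of its results.

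\smallskip\noindent\textbf{The model.}
The strip $\Z\times\{1,\dots,m\}$ is the union of the \emph{layers} $L_n=\{n\}\times\{1,\dots,m\}$. An environment $\omega=(g_n)_{n\in\Z}$ consists of triples $g_n=(P_n,Q_n,R_n)$ of non-negative $m\times m$ matrices with stochastic sum. Given $\omega$, the walk $X_t$ jumps from $(n,i)$ to $(n+1,j)$, $(n-1,j)$ and $(n,j)$ with probabilities $P_n(i,j)$, $Q_n(i,j)$ and $R_n(i,j)$. We assume that the $g_n$ are i.i.d.\ and that for some $\eps>0$, almost surely and for all $i,j$,
\begin{equation}\label{ell}
\|R_n\|\le 1-\eps,\qquad ((I-R_n)^{-1}P_n)(i,j)\ge\eps,\qquad ((I-R_n)^{-1}Q_n)(i,j)\ge\eps .
\end{equation}
Then \eqref{ell} holds on the whole support $\cJ$ of the law of $g_0$. We take the compact metrizable space $\Omega=\cJ^{\Z}$ as the space of environments. The law of $\omega$ is $\bP$, with expectation $\bE$. The walk starts at a fixed $z\in L_0$ unless we say otherwise. Its quenched law and expectation are $\Prob_\omega$ and $\EXP_\omega$. The object of study is
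\[
T_N=\#\{t\ge0:\ X_t\in L_0\cup\dots\cup L_{N-1}\}.
\]

\smallskip\noindent\textbf{Comments on earlier work.}
For nearest neighbour walks on $\Z$, the regime of zero speed was found by Solomon \cite{So} and the annealed stable laws by Kesten, Kozlov and Spitzer \cite{KKS}. The quenched description by a Poisson process and exponential variables was obtained independently in \cite{DG1,ESTZ,PS}. The strip model, which contains the walks on $\Z$ with bounded jumps, is due to Bolthausen and Goldsheid \cite{BG}. Its transient diffusive regime was treated in \cite{G,Ro} and its subdiffusive regime in \cite{DG2}; see the survey in \cite{DG3}. We know of no other proof of the theorems of \cite{DG2}.

From \cite{DG1,DG2} we take the splitting of $T_N$ into traps and a remainder, the formula for the expected occupation times, and the approximation by local functions of the environment. The proof differs from that of \cite{DG2} in four places.

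1. The tail asymptotics are derived in \cite{DG2} from sharp large deviations, which rest on a local limit theorem and on the spectral analysis of a family of transfer operators. We show instead that the normalized tail is an almost harmonic function, that its limits are constant, and that an almost conserved integral fixes the constant. No renewal theorem is quoted. The change of measure and the use of a Choquet--Deny lemma go back to Kesten \cite{K1,K2} and to Feller's proof of the renewal theorem \cite[Ch.~XI]{F}; see also \cite{M}. Working directly with the equation satisfied by the tail is Goldie's idea \cite{Go}.

2. The masses of traps require a second, backward, renewal theorem in \cite{DG2}. We obtain their limit law by moving the origin to the bottom of the trap. This device comes from the theory of regularly varying time series \cite{BS,PlS}.

3. The exponential law of the trapping times and their independence follow together from Kac's moment method \cite{DK,FP}. This replaces the correlation estimates for Markov chains in \cite{DG2}. Kac's formula was used for walks on $\Z$ in \cite{PZ}.

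4. One two-point inequality, Lemma \ref{LmTail}(b), controls the clustering of deep sites and the fluctuations of the quenched mean. A last exit decomposition replaces the coupling by which \cite{DG2} proves loss of memory.

Besides textbook probability, we use the transience criterion of \cite{BG}, Birkhoff's contraction theorem and two standard criteria for Poisson convergence. All four are stated below.

\smallskip\noindent\textbf{Plan of the paper.}
Section \ref{ScReview} introduces the matrices attached to the environment, and Section \ref{ScOcc} the expected occupation times. The theorems are stated in Section \ref{ScMain} and proved in Sections \ref{ScTraps} and \ref{ScProof}. The tail estimates are proved in Section \ref{ScTail}, which does not depend on Sections \ref{ScMain}--\ref{ScProof}. Appendix \ref{AppP} records the Poisson criteria and Appendix \ref{AppC} proves the loss of memory.

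\smallskip\noindent\textbf{Conventions and notation.}
The constants $c,C>0$ and $\theta\in(0,1)$ depend only on the law of the environment and may change from line to line; $C_\delta$ may also depend on $\delta$. We write $f\asymp f'$ if $cf\le f'\le Cf$, and $\bE[f;A]=\bE[f1_A]$. Vectors carry the maximum norm and matrices the induced norm. The column of ones is $\one$, and $\tau$ is the shift on $\Omega$. A layer is often identified with its index and called a site. Theorem numbers in \cite{DG2} refer to the arXiv version.

\section{Review of the basic objects}\label{ScReview}

\subsection{Auxiliary matrices and vectors}
We use Birkhoff's theorem \cite{Bi} in the following form.

\smallskip\noindent
\textbf{(B)} \emph{Let the matrices $B_1,\dots,B_k$ have entries in a fixed compact subinterval of $(0,\infty)$, and let $u,u'$ be non-zero non-negative vectors. Then the ratios $(B_k\cdots B_1u)(i)/(B_k\cdots B_1u')(i)$, $1\le i\le m$, agree up to a factor $1+O(\theta^k)$, uniformly in the matrices and the vectors. The same holds for row vectors.}
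\smallskip

Start from a stochastic matrix $\psi_a$ and put
\begin{equation}\label{psi}
\psi_n=(I-R_n-Q_n\psi_{n-1})^{-1}P_n,\qquad n>a.
\end{equation}
Following \cite{BG,G,DG2}, define
\begin{gather*}
\zeta_n=\lim_{a\to-\infty}\psi_n,\qquad U_n=(I-R_n-Q_n\zeta_{n-1})^{-1},\qquad A_n=U_nQ_n,\qquad \bu_n=U_n\one,\\
\pi_n=\lim_{a\to-\infty}p\,\zeta_a\cdots\zeta_{n-1},\qquad
v_n=\lim_{a\to-\infty}\frac{A_n\cdots A_a\one}{\|A_n\cdots A_a\one\|},\qquad \lambda_n=\|A_nv_{n-1}\|,
\end{gather*}
where $p$ is a probability row vector. Thus $\pi_{n+1}=\pi_n\zeta_n$ and $A_nv_{n-1}=\lambda_nv_n$. The next lemma is proved in Appendix \ref{AppC}.

\begin{lemma}\label{LmMem}
These limits exist for every $\omega\in\Omega$ and do not depend on the choice of the $\psi_a$ or of $p$. Each of $\zeta_n,A_n,\bu_n,\pi_n,v_n,\lambda_n$ is a continuous function of $(g_j)_{j\le n}$ with entries in $[c,C]$, and changes by $O(\theta^k)$ if the $g_j$ with $j\le n-k$ are changed. Moreover $\bu_n\ge\one$.
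\end{lemma}

\subsection{Lyapunov exponents and the standing assumptions}
Let
\[
\lambda=\lim_{n\to\infty}\frac1n\ln\|A_n\cdots A_1\|\quad\text{(a.s.)},\qquad
r(\alpha)=\limsup_{n\to\infty}\big(\bE\|A_n\cdots A_1\|^\alpha\big)^{1/n}.
\]
By \cite{BG}, the walk tends to $+\infty$ almost surely if and only if $\lambda<0$. For $g\in\cJ$, let $\beta(g)$ be the value of $\ln\lambda_0$ in the constant environment $(\dots,g,g,\dots)$. This is the logarithm of the leading eigenvalue of $A_0$ in that environment. As in \cite{DG2}, we assume from now on that
\begin{gather}
\lambda<0\quad\text{and}\quad r(s)=1\ \text{ for some } s>0,\label{defs}\\
\text{the set $\beta(\cJ)$ is not contained in $d\Z$ for any $d>0$.}\label{NA}
\end{gather}
Condition \eqref{NA} is the \emph{non-arithmeticity condition}.

\subsection{The potential}
Define $S_n$, $n\in\Z$, by $S_0=0$ and $S_n-S_{n-1}=\ln\lambda_n$. These increments are bounded, and
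\begin{equation}\label{prod}
A_j\cdots A_{n+1}v_n=e^{S_j-S_n}v_j,\qquad \|A_j\cdots A_{n+1}\|\asymp e^{S_j-S_n}\qquad(j\ge n).
\end{equation}
The \emph{pasts} $\Phi_n=(\dots,g_{n-1},g_n)$ form a Markov chain on the compact space $\Omega^-$ of left-infinite sequences in $\cJ$. Let $\bP_\Phi$ be the law of $\omega$ when $\Phi_0=\Phi$ is frozen and $g_1,g_2,\dots$ are i.i.d.

\begin{lemma}\label{LmPot}
(a) For fixed $g_1,g_2,\dots$, the functions $\Phi_0\mapsto S_n$, $n\ge0$, have bounded oscillation and are equicontinuous, uniformly in $g_1,g_2,\dots$

(b) Uniformly in $\Phi$ and $n\ge0$, we have $\bE_\Phi e^{sS_n}\asymp1$ and $\bE_\Phi e^{sS_n/2}\le C\theta^n$. In particular, $S_n\to-\infty$ almost surely under each $\bP_\Phi$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{LmMem}, each term $\ln\lambda_j$ is uniformly continuous, and its oscillation in $\Phi_0$ is $O(\theta^j)$.

(b) Fix $\alpha>0$ and let $Z_n=\bE e^{\alpha S_n}$. By (a), $\bE_\Phi e^{\alpha S_n}\asymp Z_n$, so the Markov property gives $Z_{n+k}\asymp Z_nZ_k$. Thus $\ln(CZ_n)$ is subadditive and $\ln(cZ_n)$ is superadditive, and therefore $Z_n\asymp r(\alpha)^n$. For $\alpha=s$ this is the first claim. The variables $e^{sS_n/2}$ are then bounded in $L^2(\bP)$, and they tend to $0$ almost surely because $\lambda<0$. Hence their means tend to $0$, which forces $r(s/2)<1$.
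\end{proof}

\section{Occupation times}\label{ScOcc}

Let $\xi_n$ be the total time spent in $L_n$, and let $G(x,n)$ be its quenched mean for the walk started at $x$. For $B\subset\Z$, the sums of these quantities over $n\in B$ are denoted by $\xi(B)$ and $G(x,B)$. As in \cite{DG2}, put
\begin{equation}\label{rhow}
\rho_n=\sum_{j\ge n}\pi_jA_j\cdots A_{n+1}\bu_n,\qquad w_n=\sum_{j\ge n}e^{S_j-S_n}\,\pi_jv_j .
\end{equation}
Here $c\le\pi_jv_j\le1$, so $w_n\ge c$. For $k\ge n$ we have
\begin{equation}\label{rec}
w_n=\sum_{n\le j<k}e^{S_j-S_n}\,\pi_jv_j+e^{S_k-S_n}w_k .
\end{equation}

\begin{lemma}\label{LmGreen}
There are $\eta\in(0,1)$ and a continuous function $\ell:\Omega\to[1,C]$ such that, with $\ell_n=\ell\circ\tau^n$, the following holds almost surely for all $n,k\in\Z$ and $x\in L_k$:

(a) $w_n\le\rho_n\le Cw_n$ and $G(x,n)\le Cw_n$;

(b) $G(x,n)\le Ce^{S_k-S_n}w_k$ if $k\ge n$;

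(c) $|G(x,n)-\rho_n|\le C\theta^{n-k}w_n^{1-\eta}$;

(d) $|\rho_n-\ell_nw_n|\le Cw_n^{1-\eta}$.
\end{lemma}

\begin{proof}
Since the walk tends to $+\infty$, the matrices of first entrance probabilities from $L_j$ to $L_{j+1}$ are stochastic. They satisfy \eqref{psi}, so they are the $\zeta_j$. Hence, for $j\ge k$, the walk from $x=(k,i)$ first enters $L_j$ with distribution $p_j$, the $i$-th row of $\zeta_k\cdots\zeta_{j-1}$. Put $p_j=0$ for $j<k$.

For $j\ge n$, let $f_j$ be the column of mean times spent in $L_n$ before hitting $L_{j+1}$, for the walks started in $L_j$. Conditioning on the first step gives
\[
f_n=\one+(R_n+Q_n\zeta_{n-1})f_n,\qquad f_j=Q_jf_{j-1}+(R_j+Q_j\zeta_{j-1})f_j\quad(j>n).
\]
So $f_n=\bu_n$ and $f_j=A_jf_{j-1}$. Cutting the path at the hitting times of the successive layers, we get
\[
G(x,n)=\sum_{j\ge n}p_jA_j\cdots A_{n+1}\bu_n .
\]
As $v_n\le\bu_n\le Cv_n$, this formula and \eqref{prod} give (a) and (b).

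Next, $e^{S_j-S_n}\le\min(Cw_n,C^{j-n})\le (Cw_n)^{1-\eta}C^{\eta(j-n)}$. For small $\eta$ it follows that
\begin{equation}\label{damp}
\sum_{j\ge n}\theta^{j-n}e^{S_j-S_n}\le Cw_n^{1-\eta}.
\end{equation}
The bound $\|p_j-\pi_j\|\le C\theta^{j-k}$ holds for $j\ge k$ by (B), and trivially for $j<k$. Together with \eqref{damp} it gives (c).

Finally, consider the $m$ ratios $(A_j\cdots A_1\bu_0)(i)/(A_j\cdots A_1v_0)(i)$. The smallest intervals containing them lie in $[1,C]$, are nested as $j$ grows, and have length $O(\theta^j)$ by (B). So the ratios converge uniformly to a continuous function $\ell$. The $j$-th term of $\rho_n$ is thus $\ell_n+O(\theta^{j-n})$ times the $j$-th term of $w_n$, and (d) follows from \eqref{damp}.
\end{proof}

The next lemma contains what we need to know about the law of $(w_n)$. It is proved in Section \ref{ScTail}.

\begin{lemma}\label{LmTail}
(a) $\bP_\Phi(w_0\ge t)\asymp(1+t)^{-s}$, uniformly in $\Phi$ and $t\ge0$.

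(b) For all $k\in\Z$ and $u,v>0$,
\[
\bP(w_0\ge u,\ w_k\ge v)\le C(1+u)^{-s}(1+v)^{-s}+C\theta^{|k|}(uv)^{-s/2}.
\]

(c) There is a finite non-zero measure $\nu$ on $\Omega$ such that $t^s\,\bE[f;w_0>t]\to\nu(f)$ as $t\to\infty$, for every continuous $f:\Omega\to\R$.
\end{lemma}

\section{Main results}\label{ScMain}

Fix $\delta>0$ and put
\[
b=\delta N^{1/s},\qquad M=\lfloor\ln\ln N\rfloor .
\]

\begin{definition}[\cite{DG2}]
A site $n$ is \emph{massive} if $w_n\ge b$. A massive site $n\in[0,N-1]$ is \emph{marked} if none of $n+1,\dots,n+M$ is massive. The interval $[n-M,n]$ is then a \emph{trap}, of \emph{mass} $\mm_n=\rho_{n-M}+\dots+\rho_n$.
\end{definition}

Let $n_1<n_2<\dots$ be the marked sites and $\bbT_1,\bbT_2,\dots$ their traps, which are disjoint. Put
\[
\Theta_j=\frac{\mm_{n_j}}{N^{1/s}},\qquad \Gamma_j=\frac{\xi(\bbT_j)}{\mm_{n_j}} .
\]

\begin{theorem}\label{ThTraps}
As $N\to\infty$, the point process $\{(n_j/N,\Theta_j)\}$ converges in law to a Poisson process on $[0,1]\times[\delta,\infty)$ with intensity $\mathrm{Leb}\otimes\mu_\delta$, where $\mu_\delta$ is a finite measure. There is $\bc\in(0,\infty)$ such that $\mu_\delta(u,\infty)\to\bc u^{-s}$ as $\delta\to0$ for every $u>0$. That is, $\mu_\delta$ converges to the measure with density $\bc su^{-s-1}$.
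\end{theorem}

For $0<s<1$ let $\mathfrak t_N=T_N/N^{1/s}$ and $\mathfrak u_N=\EXP_\omega T_N/N^{1/s}$. For $1\le s<2$ let
\[
\mathfrak t_N=\frac{T_N-\EXP_\omega T_N}{N^{1/s}},\qquad
\mathfrak u_N=\frac{\EXP_\omega T_N-u_N}{N^{1/s}},\qquad
u_N=\begin{cases}N\bE[\rho_0;\rho_0<x_N],&s=1,\\ \bE\,\EXP_\omega T_N,&s>1,\end{cases}
\]
where $x_N$ is any sequence with $N\bP(\rho_0>x_N)\to1$.

\begin{theorem}\label{ThMain}
Let $0<s<2$ and $\delta>0$. There are events $\Good\subset\Omega$ with $\bP(\Good)\to1$ as $N\to\infty$ and with the following properties.

\smallskip\noindent
(i) For every $k$, the $\Prob_\omega$-law of $(\Gamma_1,\dots,\Gamma_k)$ converges to the law of $k$ independent exponential variables of mean $1$, uniformly over the $\omega\in\Good$ that have at least $k$ traps.

\smallskip\noindent
(ii) The following representations hold for $N\ge N_\delta$, with $C$ independent of $\delta$.

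(a) If $0<s<1$, then on $\Good$
\[
\mathfrak t_N=\sum_j\Theta_j\Gamma_j+\cR_N,\qquad \mathfrak u_N=\sum_j\Theta_j+\hR_N,
\]
where $\cR_N\ge0$, $\hR_N\ge0$ and $\bE[\EXP_\omega\cR_N+\hR_N;\Good]\le C\delta^{1-s}$.

(b) If $1\le s<2$, then on $\Good$
\[
\mathfrak t_N=\sum_j\Theta_j(\Gamma_j-1)+\cR_N,\qquad \mathfrak u_N=\sum_j\Theta_j-d(\delta)+\hR_N,
\]
where $\bE[\EXP_\omega(\cR_N^2)+\hR_N^2;\Good]\le C\delta^{2-s}$ and, for some constants $\bar c>0$ and $c_0$,
\[
d(\delta)=\bar c\ln(1/\delta)+c_0\quad(s=1),\qquad d(\delta)=\frac{\bar c}{(s-1)\delta^{s-1}}\quad(1<s<2).
\]
\end{theorem}

\begin{remarks}
1. For $s=1$, the bound stated in \cite{DG2} is $\bE[(\EXP_\omega\cR_N^2)^\kappa;\Good]=O(\delta^{2\kappa-1})$ for $1/2<\kappa<1$. By Jensen's inequality, (b) gives the better order $\delta^\kappa$ as $\delta\to0$.

2. The constant $c_0$ does not appear in \cite[Theorem 6(b)]{DG2}. It can be absorbed into $u_N$, but with $u_N$ as defined there it cannot be dropped. Indeed, take $m=s=1$, $P_n\equiv p$ and $\lambda_n=Q_n/p\le2$. Then $\ell\equiv1/p$, and \eqref{const} below gives $c_0\ge\bar c\ln\nu(\Omega)$. Goldie's formula for the tail constant \cite{Go} gives $\nu(\Omega)=1/\bE[\lambda_0\ln\lambda_0]>1$, so $c_0>0$.
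\end{remarks}

\section{Properties of traps and proof of Theorem \ref{ThTraps}}\label{ScTraps}

\subsection{The limit shape of a trap}
On $\Omega\times(0,\infty)$ consider the measure and the functions
\[
\Lambda=\nu(d\omega)\,sy^{-s-1}dy,\qquad y_n=ye^{-S_n}\quad(n\in\Z).
\]
By Lemma \ref{LmTail}(c), the measures $N\bP((\omega,w_0/N^{1/s})\in\cdot\,)$ converge weakly to $\Lambda$ on $\{y>u\}$, for each $u>0$. For fixed $n$ of either sign, \eqref{rec} gives $w_n=e^{-S_n}w_0+O(1)$. Using also Lemma \ref{LmGreen}(d), we find that for each $K$
\begin{equation}\label{fdd}
N\,\bE f\big(N^{-1/s}(w_n,\rho_n)_{|n|\le K}\big)\longrightarrow\int f\big((y_n,\ell_ny_n)_{|n|\le K}\big)\,d\Lambda .
\end{equation}
Here $f$ is any bounded function which vanishes when the argument $y_0$ is small and is almost everywhere continuous for the limit measure. Since $y$ has a density, level sets of $y_n$ and of $\ell_ny_n$ are $\Lambda$-null.

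\begin{lemma}\label{LmShift}
(a) The map $(\omega,y)\mapsto(\tau\omega,y_1)$, which shifts the sequence $(y_n,\ell_n)$, preserves $\Lambda$.

(b) The function $V=\sum_{n\in\Z}\min(1,e^{-S_n})$ is in $L^{s+1}(\nu)$. In particular $\sum_ny_n<\infty$ almost everywhere.
\end{lemma}

\begin{proof}
(a) Let $f$ be continuous with compact support in $\Omega\times(0,\infty)$. By stationarity, $N\bE f(\omega,w_0/N^{1/s})=N\bE f(\tau\omega,w_1/N^{1/s})$. Now let $N\to\infty$.

(b) By \eqref{fdd} and Lemma \ref{LmTail}(b),
\[
\int\min(1,e^{-S_n})^{s+1}d\nu\le\int\min(1,e^{-sS_n})\,d\nu=\Lambda(y_0>1,\ y_n>1)\le C\theta^{|n|}.
\]
Minkowski's inequality finishes the proof.
\end{proof}

Let $n_\delta$ be the last index with $y_n\ge\delta$, or $-\infty$ if there is none. Define
\[
\mathfrak M_\delta=\sum_{n\le n_\delta}\ell_ny_n,\qquad \mu_\delta(\cdot)=\Lambda(n_\delta=0,\ \mathfrak M_\delta\in\cdot\,).
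\]
On $\{n_\delta=0\}$ we have $y\ge\delta$ and $\mathfrak M_\delta=y\sum_{n\le0}\ell_ne^{-S_n}\ge y$. Hence $\mu_\delta$ is a finite measure on $[\delta,\infty)$ without atoms.

\begin{lemma}\label{LmMu}
There is $\bc\in(0,\infty)$ such that $\mu_\delta(u,\infty)\uparrow\bc u^{-s}$ as $\delta\downarrow0$, for all $u>0$.
\end{lemma}

\begin{proof}
Let $n_*=n_*(\omega)$ be the first index at which $y_n$ is maximal. Since $\Lambda$ and $\mathfrak M_\delta$ are shift invariant,
\begin{align*}
\mu_\delta(u,\infty)&=\sum_k\Lambda(\mathfrak M_\delta>u,\ n_\delta=0,\ n_*=k)\\
&=\sum_k\Lambda(\mathfrak M_\delta>u,\ n_\delta=-k,\ n_*=0)=\Lambda(\mathfrak M_\delta>u,\ n_*=0).
\end{align*}
As $\delta\downarrow0$, $\mathfrak M_\delta$ increases to $y\sum_{n\in\Z}\ell_ne^{-S_n}$. Integrating over $y$ gives the claim with
\[
\bc=\int_{\{n_*=0\}}\Big(\sum_{n\in\Z}\ell_ne^{-S_n}\Big)^s d\nu .
\]
On $\{n_*=0\}$ the sum is at most $CV$, so $\bc<\infty$. The sets $\{n_*=k\}$ have equal $\Lambda$-measure and cover almost the whole space. Hence $\nu(n_*=0)>0$ and $\bc>0$.
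\end{proof}

\subsection{Local approximation and good environments}
Let $D=\lfloor\ln^2N\rfloor$. From now on $\delta$ is fixed and $N$ is large. Define $\trho_n$ and $\tw_n$ by keeping the terms with $j<n+D$ in \eqref{rhow}, and evaluating them after all $g_i$ with $i\le n-D$ have been replaced by a fixed element of $\cJ$. These variables depend only on the $g_i$ with $|i-n|<D$.

By Lemma \ref{LmMem}, the replacement multiplies the entries of each factor with index $j\ge n$ by $1+O(\theta^{D+j-n})$. So it multiplies each retained term by $1+O(\theta^D)$. In particular,
\begin{equation}\label{dom}
\tw_n\le\trho_n\le C\tw_n,\qquad \tw_n\le Cw_n .
\end{equation}
Let $\cE_n$ be the largest of the four errors
\[
|\tw_n-w_n|,\qquad|\trho_n-\rho_n|,\qquad\sup_{k\le n-D,\ x\in L_k}|G(x,n)-\rho_n|,\qquad\sup_{k\ge n+D,\ x\in L_k}G(x,n).
\]
By \eqref{rec}, $e^{S_k-S_n}w_k$ is the tail of the series for $w_n$, so it decreases in $k$. With Lemma \ref{LmGreen} this gives
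\[
\cE_n\le C\big(\theta^Dw_n+e^{S_{n+D}-S_n}w_{n+D}\big).
\]
Condition on $\Phi_{n+D}$ in the second term. Lemmas \ref{LmPot}(b) and \ref{LmTail}(a) then give $\bE\,\cE_n^{s/2}\le C\theta^D$, which is smaller than any power of $N$.

Call $n$ \emph{bad} if $\cE_n>1/N$ or $|w_n-b|\le1$. By Markov's inequality and Lemma \ref{LmTail}(c),
\begin{equation}\label{bad}
\bP(n\text{ is bad})=o(1/N).
\end{equation}
By \eqref{dom} and \eqref{bad}, \emph{both Lemma \ref{LmTail}(b) and \eqref{fdd} remain true for $(\tw_n,\trho_n)$.} We define \emph{locally massive} and \emph{locally marked} sites, \emph{local traps} and their masses $\tilde\mm_n$ as in Section \ref{ScMain}, using $\tw,\trho$ and allowing all $n\in\Z$.

Let $\Good$ be the set of environments for which Lemma \ref{LmGreen} holds and
\begin{itemize}
\item no site of $[0,2N]$ is bad;
\item no site of $[0,2D]\cup[N,N+M]$ is massive;
\item no two massive sites of $[0,2N]$ are at a distance in $(M,2D]$.
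\end{itemize}

\begin{lemma}\label{LmGood}
We have $\bP(\Good)\to1$. On $\Good$, the traps lie in $[D,N-1]$, are at distance at least $D$ from each other, and contain all massive sites of $[0,N-1]$. They are exactly the local traps which meet $[0,N-1]$.
\end{lemma}

\begin{proof}
The first condition fails with probability $o(1)$ by \eqref{bad}, and the second with probability at most $C_\delta D/N$. For the third, Lemma \ref{LmTail}(b) gives
\begin{equation}\label{pairs}
N\sum_{M<k\le3D}\bP(w_0\ge b,\ w_k\ge b)\le C_\delta(D/N+\theta^M)\to0 .
\end{equation}
Now let $\omega\in\Good$. The marked sites exceed $2D$. They are more than $M$ apart, and hence more than $2D$ apart. If $n\in[0,N-1]$ is massive, then $(n+M,n+2M]$ contains no massive site. So the last massive site of $[n,n+M]$, which is less than $N$, is marked, and its trap contains $n$. The final claim holds because the massive and the locally massive sites of $[0,2N]$ coincide, and none lies in $[N,N+M]$.
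\end{proof}

\begin{lemma}\label{LmInt}
The measures $N\bP(0\text{ is locally marked},\ \tilde\mm_0/N^{1/s}\in\cdot\,)$ converge weakly to $\mu_\delta$.
\end{lemma}

\begin{proof}
Test against a bounded Lipschitz function $f$. If $M$ is replaced by a fixed $K$, then by \eqref{fdd} the integrals converge to
\[
\int f\Big(\sum_{n=-K}^0\ell_ny_n\Big)1\Big\{y_0\ge\delta>\max_{1\le n\le K}y_n\Big\}\,d\Lambda .
\]
This tends to $\mu_\delta(f)$ as $K\to\infty$, by Lemma \ref{LmShift}(b) and dominated convergence.

To justify the replacement, take $\theta$ from Lemma \ref{LmTail}(b). That lemma gives
\[
N\bP\big(\tw_0\ge b,\ \tw_k\ge\theta^{|k|/s}b\text{ for some }K<|k|\le M\big)\le C_\delta\big(\theta^{-M}/N+\theta^{K/2}\big).
\]
On the rest of the event $\{\tw_0\ge b\}$, which has probability at most $C_\delta/N$, the replacement does not affect whether $0$ is locally marked, and it changes the mass by at most $C\theta^{K/s}b$. So the total error vanishes when $N\to\infty$ and then $K\to\infty$.
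\end{proof}

\subsection{Proof of Theorem \ref{ThTraps}}
By Lemma \ref{LmGood} we may work with local traps; on $\Good$ this changes each mass by at most $(M+1)/N$. Let $U$ be a finite union of rectangles. For $0\le n<N$, let $I_n$ be the indicator that $n$ is locally marked and $(n/N,\tilde\mm_n/N^{1/s})\in U$. Lemma \ref{LmInt} and stationarity give
\[
\sum_n\bE I_n\to(\mathrm{Leb}\otimes\mu_\delta)(U).
\]
Each $I_n$ is independent of the family $\{I_k:|k-n|>3D\}$, so (P1) of Appendix \ref{AppP} applies. The first sum in (P1) is at most $C_\delta D/N$. In the second, $I_nI_k=0$ for $0<|k-n|\le M$, so this sum tends to $0$ by \eqref{pairs} for $\tw$. Now (P2) gives the Poisson limit. Lemma \ref{LmMu} is the remaining claim. \qed

\section{Proof of Theorem \ref{ThMain}}\label{ScProof}

\subsection{The time spent in traps}
We prove (i). Take any sequence of environments $\omega_N\in\Good$ with at least $k$ traps, and put $\bbT_0=\{0\}$. Let $G^+$ be defined like $G$, but counting only visits at positive times. For $0\le i\le k$ and $1\le j\le k$ we claim that
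\begin{equation}\label{kernel}
\frac{G^+(x,\bbT_j)}{\mm_{n_j}}\longrightarrow\begin{cases}1,&i\le j,\\0,&i>j,\end{cases}
\qquad\text{uniformly in }x\in\bigcup_{n\in\bbT_i}L_n .
\end{equation}
Indeed, $\mm_{n_j}\ge b\to\infty$, and $G^+(x,\bbT_j)$ differs from $G(x,\bbT_j)$ by at most $1$. For $i\ne j$, the sets $\bbT_i$ and $\bbT_j$ are at distance at least $D$, and the claim follows from $\cE_n\le1/N$. For $i=j$, Lemma \ref{LmGreen}(c) gives
\[
|G(x,\bbT_j)-\mm_{n_j}|\le CM\theta^{-M}\mm_{n_j}^{1-\eta}=o(\mm_{n_j}),
\]
because $\theta^{-M}$ is at most a power of $\ln N$.

Fix integers $q_1,\dots,q_k\ge0$ with sum $q$. The product $\prod_j\binom{\xi(\bbT_j)}{q_j}$ counts the sequences of times $t_1<\dots<t_q$ of which exactly $q_j$ are spent in $\bbT_j$, for each $j$. Sort these sequences by the word $(j_1,\dots,j_q)$ which lists the traps visited. By the Markov property and \eqref{kernel}, the mean number of sequences with a given word is
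\[
\big(1\{j_1\le\dots\le j_q\}+o(1)\big)\prod_j\mm_{n_j}^{q_j}.
\]
Exactly one word is non-decreasing. Hence $\EXP_\omega\prod_j\binom{\xi(\bbT_j)}{q_j}\sim\prod_j\mm_{n_j}^{q_j}$. Since the masses tend to infinity, it follows that
\[
\EXP_\omega\prod_j\Gamma_j^{q_j}\to\prod_jq_j!\,.
\]
These are the moments of independent exponential variables of mean $1$, and they determine the law. As the sequence $\omega_N$ was arbitrary, (i) is proved.

\subsection{The sites outside the traps}
Let $B$ be the set of sites of $[0,N-1]$ which lie in no trap. On $\Good$ we have $w_n<b$ for all $n\in B$. The local version of $\rho_n1\{n\in B\}$ is the stationary sequence
\[
Y_n=\trho_n\,1\{\tw_n<b\text{ and $n$ lies in no local trap}\}.
\]

\begin{lemma}\label{LmLow}
Let $N\ge N_\delta$.

(a) If $s<1$, then $\bE[G(z,B);\Good]\le C\delta^{1-s}N^{1/s}$.

(b) If $1\le s<2$, then $\bE[\Var_\omega\xi(B);\Good]\le C\delta^{2-s}N^{2/s}$.

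(c) If $1\le s<2$, then $\Var\sum_{n=0}^{N-1}Y_n\le C\delta^{2-s}N^{2/s}$.
\end{lemma}

\begin{proof}
The right-hand sides equal $CNb^{1-s}$ and $CNb^{2-s}$. By Lemma \ref{LmTail}(a), for each fixed $\alpha>s$,
\begin{equation}\label{trunc}
\bE_\Phi[w_0^\alpha;w_0<b]\le Cb^{\alpha-s}.
\end{equation}
Part (a) follows from the case $\alpha=1$ and the bound $G(z,n)\le Cw_n$.

(b) Let $0\le n\le k$. Splitting the pairs of visits to $L_n$ and $L_k$ according to which comes first, we get
\[
\EXP_\omega\xi_n\xi_k\le G(z,n)\max_{x\in L_n}G(x,k)+G(z,k)\max_{x\in L_k}G(x,n).
\]
For $x\in L_n$, both $G(x,k)$ and $G(z,k)$ are within $C\theta^{k-n}w_k$ of $\rho_k$, by Lemma \ref{LmGreen}(c). Parts (a) and (b) of that lemma now give
\[
\Cov_\omega(\xi_n,\xi_k)\le C\theta^{k-n}w_nw_k+Ce^{S_k-S_n}w_k^2 .
\]
We integrate this over $\{w_n<b,\ w_k<b\}$. The first term contributes at most $C\theta^{k-n}b^{2-s}$, by Cauchy--Schwarz and \eqref{trunc}. Since $e^{S_k-S_n}w_k\le w_n<b$, the second term is at most
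\[
Cb^{1-s/2}e^{s(S_k-S_n)/2}w_k^{1+s/2}.
\]
Condition on $\Phi_k$, and use \eqref{trunc} with $\alpha=1+s/2$ and then Lemma \ref{LmPot}(b). The contribution is again at most $C\theta^{k-n}b^{2-s}$. Summation over $n$ and $k$ proves (b).

(c) We have $0\le Y_n\le C\min(w_n,b)$. Integrating Lemma \ref{LmTail}(b) over $0<u,v<b$ gives
\[
\bE Y_0Y_k\le C\ln^2b+C\theta^{|k|}b^{2-s}.
\]
The variables $Y_0$ and $Y_k$ are independent for $|k|>3D$, and $D\ln^2b\le b^{2-s}$ for large $N$. This proves (c).
\end{proof}

\begin{lemma}\label{LmCent}
If $1\le s<2$, then $(u_N-N\bE Y_0)/N^{1/s}\to d(\delta)$, where $d(\delta)$ is as in Theorem \ref{ThMain} with
\begin{equation}\label{const}
\begin{gathered}
\bar c=s\,\nu(\ell)+(s-1)c_1,\qquad c_0=c_1+\int\ell\ln(\bar c/\ell)\,d\nu,\\
c_1=\int\ell y\,1\Big\{y<1\le\max_{k\ge1}y_k\Big\}\,d\Lambda<\infty .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
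Let $\cA$ be the event that $\tw_0<b$ and $0$ lies in a local trap. The variables $\rho_01\{w_0<b\}$ and $\trho_01\{\tw_0<b\}$ are at most $Cb$, and they differ by at most $1/N$ unless $0$ is bad. So \eqref{bad} gives
\begin{equation}\label{meanY}
\bE Y_0=\bE[\rho_0;w_0<b]-\bE[\trho_0;\cA]+o(N^{1/s-1}).
\end{equation}

We first show that $b^{s-1}\bE[\trho_0;\cA]\to c_1$. For $0<\gamma\le1$ and $k\ge1$, integration of Lemma \ref{LmTail}(b) over $0<u<\gamma b$ gives
\begin{equation}\label{edge}
b^{s-1}\bE[\trho_0;\ \tw_0\le\gamma b,\ \tw_k\ge b]\le Cb^{-1}\ln b+C\theta^k\gamma^{1-s/2}.
\end{equation}
Fix $K$ and let $\cA'=\{\gamma b<\tw_0<b\le\max_{1\le k\le K}\tw_k\}$. The events $\cA$ and $\cA'$ can differ in two ways only. Either $\tw_0\le\gamma b$ and some site of $[1,M]$ is locally massive, or $\tw_0<b$ and some site of $(K,2M]$ is locally massive. By \eqref{edge},
\[
b^{s-1}\big|\bE[\trho_0;\cA]-\bE[\trho_0;\cA']\big|\le C(\gamma^{1-s/2}+\theta^K)+o(1).
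\]
By \eqref{fdd} and the substitution $y\mapsto\delta y$,
\[
b^{s-1}\bE[\trho_0;\cA']\to\int\ell y\,1\Big\{\gamma<y<1\le\max_{1\le k\le K}y_k\Big\}\,d\Lambda .
\]
These integrals are bounded, by \eqref{edge} with $\gamma=1$, and they increase to $c_1$ as $\gamma\downarrow0$ and $K\uparrow\infty$. Thus $c_1<\infty$ and $N^{1-1/s}\bE[\trho_0;\cA]\to c_1\delta^{1-s}$.

Let $s>1$. Then $\bE w_0<\infty$, and Lemma \ref{LmGreen}(c) gives $u_N=N\bE\rho_0+O(1)$. By \eqref{fdd}, with Lemma \ref{LmTail}(a) to control large values of $w_0$,
\[
N^{1-1/s}\bE[\rho_0;w_0\ge b]\to\int_{\{y\ge\delta\}}\ell y\,d\Lambda=\frac{s\,\nu(\ell)}{s-1}\,\delta^{1-s}.
\]

Let $s=1$. Then $\bar c=\nu(\ell)$ and $N\bP(\rho_0>uN)\to\bar c/u$ for all $u>0$, so $x_N/N\to\bar c$. The variable $\rho_0(1\{\rho_0<x_N\}-1\{w_0<b\})$ vanishes unless $w_0/N$ lies in a fixed compact subset of $(0,\infty)$. By \eqref{fdd}, its mean tends to
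\[
\iint\ell\,\big(1\{\ell y<\bar c\}-1\{y<\delta\}\big)\frac{dy}{y}\,d\nu=\bar c\ln(1/\delta)+\int\ell\ln(\bar c/\ell)\,d\nu .
\]
In both cases the lemma now follows from \eqref{meanY}.
\end{proof}

\subsection{The remainders}
We prove (ii). Let $\omega\in\Good$ and put $\Delta=\sum_j(G(z,\bbT_j)-\mm_{n_j})$. The traps lie in $[D,N-1]$ and $\cE_n\le1/N$ there, so $|\Delta|\le1$. By definition,
\[
T_N=N^{1/s}\sum_j\Theta_j\Gamma_j+\xi(B),\qquad \EXP_\omega T_N=N^{1/s}\sum_j\Theta_j+G(z,B)+\Delta .
\]

If $s<1$, then $N^{1/s}\cR_N=\xi(B)$ and $N^{1/s}\hR_N=G(z,B)+\Delta$. Since $0\in B$, we have $G(z,B)\ge1$, and therefore $0\le N^{1/s}\hR_N\le2G(z,B)$. Lemma \ref{LmLow}(a) proves (a).

If $1\le s<2$, then $N^{1/s}\cR_N=\xi(B)-\EXP_\omega\xi(B)-\Delta$, and Lemma \ref{LmLow}(b) gives the bound for $\cR_N$. For $\hR_N$, use Lemma \ref{LmGreen}(c) at the sites $n<D$, and the bound $\cE_n\le1/N$ for all the other errors. This gives
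\[
\Big|G(z,B)-\sum_{n=0}^{N-1}Y_n\Big|\le Cb^{1-\eta}+2=o(N^{1/s}).
\]
By Lemma \ref{LmCent}, uniformly on $\Good$,
\[
\hR_N=N^{-1/s}\sum_{n=0}^{N-1}(Y_n-\bE Y_n)+o(1).
\]
Lemma \ref{LmLow}(c) completes the proof of (b). \qed

\section{Tail asymptotics}\label{ScTail}

This section proves Lemma \ref{LmTail}. For continuous $f$ on $\Omega^-$, let $\cL f(\Phi)=\bE_\Phi[e^{sS_1}f(\Phi_1)]$. By Lemma \ref{LmPot}, the functions $\cL^n1(\Phi)=\bE_\Phi e^{sS_n}$ take values in $[c,C]$ and are equicontinuous. So a subsequence of their Ces\`aro averages converges uniformly to a continuous function $h$ with $c\le h\le C$ and $\cL h=h$. In other words,
\begin{equation}\label{mart}
e^{sS_n}h(\Phi_n)\ \text{ is a martingale under each }\bP_\Phi .
\end{equation}

\begin{proof}[Proof of Lemma \ref{LmTail}(a)]
For integers $k\ge0$ let $\sigma_k=\inf\{n\ge0:S_n\ge k\}$. Stopped at $\sigma_k$, the martingale \eqref{mart} is bounded. Its limit is $0$ if $\sigma_k=\infty$ and is of order $e^{sk}$ otherwise. Hence
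\[
\bP_\Phi(\sigma_k<\infty)\asymp e^{-sk}.
\]
Since $w_0\asymp\sum_{n\ge0}e^{S_n}$, the lower bound follows.

For the upper bound put $p=s+1$. If $\sigma_k\le n<\sigma_{k+1}$, then $e^{S_n}\le e^{k+1}\min(1,e^{S_n-S_{\sigma_k}})$. Also $\min(1,e^{a})^p\le e^{sa/2}$ for all real $a$. The strong Markov property and Lemma \ref{LmPot}(b) therefore give, in $L^p(\bP_\Phi)$,
\[
\Big\|\sum_{\sigma_k\le n<\sigma_{k+1}}e^{S_n}\Big\|_p\le e^{k+1}\,\bP_\Phi(\sigma_k<\infty)^{1/p}\sum_{n\ge0}(C\theta^n)^{1/p}\le Ce^{k/p}.
\]
Sum over $k<K$ and apply Markov's inequality:
\[
\bP_\Phi\Big(\sum_{n\ge0}e^{S_n}\ge e^K\Big)\le\bP_\Phi(\sigma_K<\infty)+Ce^{-pK}e^{K}\le Ce^{-sK}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{LmTail}(b)]
By stationarity we may take $k\ge0$. By \eqref{rec}, $w_0=w'+e^{S_k}w_k$, where $w'\le w_0$ and both $w'$ and $S_k$ are functions of $\Phi_k$. If $w_0\ge u$, then $w'\ge u/2$ or $w_k\ge ue^{-S_k}/2$. Conditioning on $\Phi_k$ and using (a), we get
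\[
\bP(w_0\ge u,\ w_k\ge v)\le C\,\bP(w'\ge u/2)(1+v)^{-s}+C\,\bE\min\big(v^{-s},u^{-s}e^{sS_k}\big).
\]
Apply (a) to the first term. In the second, bound the minimum by the geometric mean and use Lemma \ref{LmPot}(b).
\end{proof}

For part (c) we change the measure. Let $\hP_\Phi$ be the law of the Markov chain $(\Phi_n)_{n\ge0}$ whose first $n$ steps have density $e^{sS_n}h(\Phi_n)/h(\Phi)$ with respect to $\bP_\Phi$. This is a Feller chain on a compact space, so it has a stationary distribution. Let $\hE$ denote expectation for the corresponding stationary chain. By Jensen's inequality and Lemma \ref{LmPot}(b), $\exp(-\frac{sn}2\hE S_1)\le\hE e^{-sS_n/2}\le C\theta^n$. Thus
\begin{equation}\label{drift}
\hE S_1>0 .
\end{equation}
The following lemma of Choquet--Deny type is the only place where \eqref{NA} is used. As in \cite{DG2}, the condition enters through constant environments.

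\begin{lemma}\label{LmCD}
Let $H:\Omega^-\times\R\to\R$ be bounded and uniformly continuous. If $H(\Phi,u)=\hE_\Phi H(\Phi_1,u-S_1)$ for all $\Phi$ and $u$, then $H$ is constant.
\end{lemma}

\begin{proof}
Under $\hP_\Phi$, the bounded martingale $H(\Phi_n,u-S_n)$ has an almost sure limit $H_\infty(u)$, and $H(\Phi,u)=\hE_\Phi H_\infty(u)$.

Fix $g\in\cJ$ and let $\bar g=(\dots,g,g)\in\Omega^-$. The one-step density is bounded below. So, almost surely, the sequence $g_1,g_2,\dots$ contains arbitrarily long runs in every neighbourhood of $g$. Hence there are random times $n\to\infty$ along which $\Phi_n\to\bar g$ and $\Phi_{n+1}\to\bar g$, and therefore $S_{n+1}-S_n\to\beta(g)$. Along these times, uniform continuity gives
\[
H(\Phi_{n+1},u-S_{n+1})-H(\Phi_n,u-\beta(g)-S_n)\to0 .
\]
Thus $H_\infty(u)=H_\infty(u-\beta(g))$ almost surely, and so $H(\Phi,u)=H(\Phi,u-\beta(g))$.

The periods of $H$ in $u$ form a closed subgroup of $\R$. By \eqref{NA} this subgroup is $\R$, so $H=H(\Phi)$. The same random times now show that $H_\infty=H(\bar g)$. Hence $H(\Phi)=H(\bar g)$ for all $\Phi$.
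\end{proof}

\begin{proof}[Proof of Lemma \ref{LmTail}(c)]
\emph{Step 1: the smoothed tail is almost harmonic.} Fix $\gamma\in(0,1)$; the constants in Steps 1 and 2 may depend on it. Let $\phi$ be $0$ on $(-\infty,0]$, $1$ on $[\gamma,\infty)$ and linear in between. Put
\[
F(\Phi,u)=\frac{e^{su}}{h(\Phi)}\,\bE_\Phi\,\phi(\ln w_0-u).
\]
By (a), $F$ is bounded. Also by (a), if the argument of $\phi$ is perturbed by at most $a\le1$, then $e^{su}\bE_\Phi\phi$ changes by at most $Ca$. By Lemmas \ref{LmMem} and \ref{LmPot}(a), a small change of $\Phi$ causes a small change of $\ln w_0$, uniformly in $g_1,g_2,\dots$ So $F$ is uniformly continuous.

The definition of $\hP_\Phi$ and the Markov property give
\[
\hE_\Phi F(\Phi_1,u-S_1)=\frac{e^{su}}{h(\Phi)}\,\bE_\Phi\,\phi\big(\ln(e^{S_1}w_1)-u\big).
\]
By \eqref{rec}, $0\le w_0-e^{S_1}w_1\le1$. For $u\ge1$, the two values of $\phi$ thus differ only if $w_0>e^u$, and then by $O(e^{-u})$. Using (a) once more,
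\begin{equation}\label{almost}
\big|F(\Phi,u)-\hE_\Phi F(\Phi_1,u-S_1)\big|\le Ce^{-u},\qquad u\ge1 .
\end{equation}

\emph{Step 2: $F$ converges.} By the Arzel\`a--Ascoli theorem, every sequence tending to $+\infty$ has a subsequence $u_k$ along which $F(\Phi,u_k+u)$ converges locally uniformly in $(\Phi,u)$. By \eqref{almost} and Lemma \ref{LmCD}, the limit is a constant $H$. To see that $H$ does not depend on the sequence, consider the oriented integral
\[
J(u)=\hE\int_{u-S_1}^uF(\Phi_1,v)\,dv .
\]
Since $\Phi_0$ and $\Phi_1$ have the same law, \eqref{almost} gives
\[
J'(u)=\hE\big[F(\Phi_0,u)-F(\Phi_1,u-S_1)\big]=O(e^{-u}).
\]
So $J(\infty)$ exists. On the other hand $J(u_k)\to H\,\hE S_1$. By \eqref{drift}, $H=J(\infty)/\hE S_1$. Thus $F(\Phi,u)$ converges to a constant as $u\to\infty$, uniformly in $\Phi$.

\emph{Step 3: conclusion.} For every $\gamma$,
\[
F(\Phi,u)\le\frac{e^{su}\,\bP_\Phi(w_0>e^u)}{h(\Phi)}\le e^{s\gamma}F(\Phi,u-\gamma).
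\]
Let $u\to\infty$ and then $\gamma\to0$. We find that $t^s\bP_\Phi(w_0>t)\to c_*h(\Phi)$ uniformly in $\Phi$, for a constant $c_*$ which is positive and finite by (a).

Now let $f$ be a continuous function of $\Phi_k$, for some $k\ge0$. Since $w_0=e^{S_k}w_k+O(1)$, conditioning on $\Phi_k$ gives
\[
t^s\,\bE[f;w_0>t]\to c_*\,\bE\big[f\,e^{sS_k}h(\Phi_k)\big].
\]
Such functions are dense in $C(\Omega)$, and the measures $t^s\bP(\,\cdot\,\cap\{w_0>t\})$ have bounded mass. So these measures converge weakly to a finite measure $\nu$, whose mass is $c_*\bE h(\Phi_0)>0$.
\end{proof}

\appendix

\section{Criteria for Poisson convergence}\label{AppP}

\noindent\textbf{(P1)} (Chen--Stein bound, \cite[Theorem 1]{AGG}.) \emph{Let $I_0,\dots,I_{N-1}$ be indicators such that each $I_n$ is independent of the family $\{I_k:|k-n|>d\}$. Then $W=\sum_nI_n$ satisfies}
\[
\big|\bP(W=0)-e^{-\bE W}\big|\le\sum_{|k-n|\le d}\bE I_n\,\bE I_k+\sum_{0<|k-n|\le d}\bE[I_nI_k].
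\]

\noindent\textbf{(P2)} (Kallenberg's criterion, \cite[Proposition 3.22]{Re}.) \emph{Let $\mu$ be a finite measure with atomless marginals on the compact space $[0,1]\times[\delta,\infty]$. Suppose that point processes $\Xi_N$ on this space satisfy $\bE\,\Xi_N(U)\to\mu(U)$ and $\bP(\Xi_N(U)=0)\to e^{-\mu(U)}$ for every finite union of rectangles $U$. Then $\Xi_N$ converges in law to the Poisson process with intensity $\mu$.}

\section{Loss of memory for the matrices $\psi_n$}\label{AppC}

\begin{proof}[Proof of Lemma \ref{LmMem}]
Let $(P,Q,R)\in\cJ$ and let $\psi$ be substochastic. The matrix $(I-R)^{-1}(P+Q)$ is stochastic, so \eqref{ell} gives $\|(I-R)^{-1}Q\psi\|\le1-\eps$. Hence
\[
(I-R-Q\psi)^{-1}=\sum_{k\ge0}\big((I-R)^{-1}Q\psi\big)^k(I-R)^{-1}.
\]
This matrix has norm at most $\eps^{-2}$ and dominates $(I-R)^{-1}\ge I$ entrywise. Consequently the entries of $\psi_n$, and of $A_n$ once $\zeta_{n-1}$ is known to exist, lie in $[\eps,\eps^{-2}]$. Likewise $\one\le\bu_n\le\eps^{-2}\one$.

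Consider the walk which jumps from $L_a$ to $L_{a+1}$ according to $\psi_a$, and otherwise moves as usual. By the first step equation \eqref{psi}, its matrix of first entrance probabilities from $L_n$ to $L_{n+1}$ is $\psi_n$; in particular $\psi_n$ is stochastic. Let $\varphi_n$ be the same matrix for the walk killed on $L_a$. For $n>a$ its entries lie in $[\eps,1]$, and it does not depend on $\psi_a$. Decomposing a path at its last visit to $L_a$ before it hits $L_{n+1}$, we get
\[
\psi_n=\varphi_n+W\varphi_{a+1}\cdots\varphi_n ,
\]
where $W(i,j)\ge0$ is the mean number of jumps from $L_a$ to $(a+1,j)$ made by the walk from $(n,i)$ before it hits $L_{n+1}$.

The row sums of the last term form the vector $\one-\varphi_n\one$, which does not depend on $\psi_a$. By (B), its non-zero rows, normalized to have sum $1$, are independent of $W$ up to $O(\theta^{n-a})$. Therefore any two choices of $\psi_a$ give
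\[
\|\psi_n-\psi_n'\|\le C\theta^{n-a}.
\]
Starting the recursion earlier, or changing the $g_j$ with $j\le a$, amounts to changing $\psi_a$. So $\psi_n$ converges uniformly as $a\to-\infty$, and the claims for $\zeta_n$ follow. Those for $A_n$ and $\bu_n$ follow because $U_n$ is a Lipschitz function of $(g_n,\zeta_{n-1})$.

By (B), the limits defining $\pi_n$ and $v_n$ are uniform. They lie within $O(\theta^k)$ of $p\,\zeta_{n-k}\cdots\zeta_{n-1}$ and of the normalized vector $A_n\cdots A_{n-k}\one$, whose entries are in $[c,1]$. Changing the $g_j$ with $j\le n-2k$ multiplies the entries of these products by $1+O(\theta^k)$. This proves the claims for $\pi_n$ and $v_n$, and hence for $\lambda_n$.
\end{proof}

\begin{thebibliography}{ESTZ}

\bibitem[AGG]{AGG} R. Arratia, L. Goldstein, L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, \emph{Ann. Probab.} 17 (1989), 9--25.

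\bibitem[BS]{BS} B. Basrak, J. Segers, Regularly varying multivariate time series, \emph{Stochastic Process. Appl.} 119 (2009), 1055--1080.

\bibitem[Bi]{Bi} G. Birkhoff, Extensions of Jentzsch's theorem, \emph{Trans. Amer. Math. Soc.} 85 (1957), 219--227.

\bibitem[BG]{BG} E. Bolthausen, I. Goldsheid, Recurrence and transience of random walks in random environments on a strip, \emph{Comm. Math. Phys.} 214 (2000), 429--447.

\bibitem[DK]{DK} D. A. Darling, M. Kac, On occupation times for Markoff processes, \emph{Trans. Amer. Math. Soc.} 84 (1957), 444--458.

\bibitem[DG1]{DG1} D. Dolgopyat, I. Goldsheid, Quenched limit theorems for nearest neighbour random walks in 1D random environment, \emph{Comm. Math. Phys.} 315 (2012), 241--277.

\bibitem[DG2]{DG2} D. Dolgopyat, I. Goldsheid, Limit theorems for random walks on a strip in subdiffusive regimes, \emph{Nonlinearity} 26 (2013); arXiv:1212.0599.

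\bibitem[DG3]{DG3} D. Dolgopyat, I. Goldsheid, Local limit theorems for random walks in a random environment on a strip, arXiv:1910.12961.

\bibitem[ESTZ]{ESTZ} N. Enriquez, C. Sabot, L. Tournier, O. Zindy, Quenched limits for the fluctuations of transient random walks in random environment on $\Z$, \emph{Ann. Appl. Probab.} 23 (2013), 1148--1187.

\bibitem[F]{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem[FP]{FP} P. J. Fitzsimmons, J. Pitman, Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process, \emph{Stochastic Process. Appl.} 79 (1999), 117--134.

\bibitem[Go]{Go} C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, \emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem[G]{G} I. Goldsheid, Linear and sub-linear growth and the CLT for hitting times of a random walk in random environment on a strip, \emph{Probab. Theory Related Fields} 141 (2008), 471--511.

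\bibitem[K1]{K1} H. Kesten, Random difference equations and renewal theory for products of random matrices, \emph{Acta Math.} 131 (1973), 207--248.

\bibitem[K2]{K2} H. Kesten, Renewal theory for functionals of a Markov chain with general state space, \emph{Ann. Probab.} 2 (1974), 355--386.

\bibitem[KKS]{KKS} H. Kesten, M. V. Kozlov, F. Spitzer, A limit law for random walk in a random environment, \emph{Compositio Math.} 30 (1975), 145--168.

\bibitem[M]{M} S. Mentemeier, On Kesten's multivariate Choquet--Deny lemma, arXiv:1302.5284.

\bibitem[PS]{PS} J. Peterson, G. Samorodnitsky, Weak quenched limiting distributions for transient one-dimensional random walk in a random environment, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 722--752.

\bibitem[PZ]{PZ} J. Peterson, O. Zeitouni, Quenched limits for transient, zero speed one-dimensional random walk in random environment, \emph{Ann. Probab.} 37 (2009), 143--188.

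\bibitem[PlS]{PlS} H. Planini\'c, P. Soulier, The tail process revisited, \emph{Extremes} 21 (2018), 551--579.

\bibitem[Re]{Re} S. I. Resnick, \emph{Extreme Values, Regular Variation, and Point Processes}, Springer, 1987.

\bibitem[Ro]{Ro} A. Roitershtein, Transient random walks on a strip in a random environment, \emph{Ann. Probab.} 36 (2008), 2354--2387.

\bibitem[So]{So} F. Solomon, Random walks in a random environment, \emph{Ann. Probab.} 3 (1975), 1--31.

\end{thebibliography}
\end{document}
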